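\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A short proof that pseudospectral approximation captures\\
Hopf bifurcation in delay differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pseudospectral collocation replaces a DDE (delay differential equation) by a
sequence of ODE (ordinary differential equations). De Wolff, Scarabel, Verduyn
Lunel and Diekmann proved that the Hopf points and direction coefficients of
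these ODE converge to those of the DDE, provided the Lebesgue constants of the
nodes grow sublinearly. We give a short proof of their theorem, with the same
rates. The collocation polynomial for the exponential is known in closed form,
and a counting argument keeps its denominator away from zero. What remains is
one application of the implicit function theorem, with the exponential function
itself as the parameter. Scalar equations and systems are treated together, and
no condition on the nodes is needed.
\end{abstract}

\section{Introduction}

Software for the bifurcation analysis of ODE can be applied to a DDE once the
history of the solution has been replaced by an interpolating polynomial of
degree $n$ \cite{nonlinearps}. One then wants to know that the bifurcations
found in this way belong to the DDE. For the Hopf bifurcation this was
established by de Wolff, Scarabel, Verduyn Lunel and Diekmann \cite{hopf}. They
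showed that the bifurcation point and the frequency are approximated with an
error of at most $n^{-1/2}(C/n)^n$. They also showed that the direction
coefficient converges, at the same rate if the nonlinearity is $C^4$, and they
proved a converse. See Propositions 6.2, 6.4, 6.5, 7.3 and 7.4 of \cite{hopf}.
Later work has turned to validated bounds for unstable manifolds at fixed $n$
\cite{kepley}; we know of no other proof of the theorem on Hopf bifurcation.

The proof in \cite{hopf} has a linear and a nonlinear part. The linear part is a
variant of an estimate of Breda, Maset and Vermiglio \cite{bmv}. It rewrites
collocation as a perturbed Volterra equation and uses interpolation theory to
show that the perturbation is small in operator norm. For this the Lebesgue
constant of the nonzero nodes is assumed to be $o(n)$. The nonlinear part
develops an implicit function theorem with a discrete parameter, and then
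estimates the direction coefficient term by term.

The purpose of this paper is to shorten both parts. For the first we write down
the collocation polynomial and bound its denominator by comparing sampling with
and without replacement (Lemma~\ref{lem:exp}). No interpolation theory is
involved, and the nodes may be arbitrary. In particular the theorem holds for
the Chebyshev extremal nodes, a case raised as a challenge in
\cite[Section 4]{hopf}. For the second part we regard the Hopf data as a
function of the map $\lambda\mapsto e^{\lambda\,\cdot}$. The ordinary implicit
function theorem gives the regularity of that function (Lemma~\ref{lem:ift}),
and all error estimates follow at once. The results are
Theorems~\ref{thm:direct} and~\ref{thm:converse}. From the theory of dynamical
systems we use only the classical Hopf theorems, which are needed to say what
the direction coefficient is. One hypothesis in the converse for systems is
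misprinted in \cite{hopf}; we prove the corrected statement and show in
Section~\ref{sec:systems} that the correction is necessary.

Several ingredients are not ours. The closed form of the collocation polynomial
belongs to the tau method of Lanczos \cite{lanczos} and to N{\o}rsett's theory
of $C$-polynomials \cite{norsett}. It was used for DDE by Provoost and Michiels
\cite[Section 3]{provoost}, and a version for operators of higher order is in
\cite{burns}. That denominators of rational approximants to the exponential
behave like exponentials is familiar for Pad\'e approximants and rational
interpolants \cite{bsw}. The comparison of the two ways of sampling is standard
in probability \cite{freedman}. Section~\ref{sec:ps} is a condensed form, proved
afresh, of the algebra in \cite[Sections 4 and 7]{hopf}. Our contribution is the
use of the sampling argument to bound the denominator for every mesh, and the
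reduction of the rest to one implicit function.

\section{A guiding example: one delay and three nodes}

The linearised blowflies equation $x'(t)=b_1x(t)+b_2x(t-1)$ has characteristic
function $\lambda-b_1-b_2e^{-\lambda}$. With the nodes $0,-\frac12,-1$, the
approximating ODE has the same characteristic function, except that
$e^{-\lambda}$ is replaced by a rational function \cite[Appendix A]{hopf}. That
function can be written as
\[
\frac{1-\frac14\lambda}{1+\frac34\lambda+\frac14\lambda^2}=\frac{u(-1)}{u(0)},
\qquad u=w''+\lambda w'+\lambda^2w,\qquad
w(\theta)=\tfrac12\bigl(\theta+\tfrac12\bigr)(\theta+1).
\]
The denominator agrees to first order with $e^{3\lambda/4}$, and $\frac34$ is the
mean distance from the two nonzero nodes to the origin. We shall see that this
is the general picture: discretisation changes nothing but the exponential, and
the denominator of the substitute is itself nearly an exponential.

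\section{The Hopf bifurcation theorem: what we need}\label{sec:hopf}

We write $v\cdot w=\sum_jv_jw_j$, without conjugation, and extend real
multilinear maps to complex arguments. Let $d\ge1$ and $X=C([-1,0],\R^d)$ with
the supremum norm, and consider
\begin{equation}\label{eq:dde}
x'(t)=L(\alpha)x_t+g(x_t,\alpha),\qquad x_t(\theta)=x(t+\theta),
\end{equation}
where $\alpha\in\R$ and $L(\alpha):X\to\R^d$ is bounded and linear. The following
is in force throughout.

\begin{hypothesis}\label{hyp}
For some $r\ge3$, the maps $\alpha\mapsto L(\alpha)$ and $g:X\times\R\to\R^d$ are
of class $C^r$. For every $\alpha$, both $g(\cdot,\alpha)$ and its derivative
vanish at $0$.
\end{hypothesis}

A \emph{Hopf bifurcation with data} $(\alpha,\omega,a)$ is a $C^{r-1}$ branch of
periodic solutions that emanates from $0$ and is indexed by a small real $s$. It
has parameter value $\alpha^*(s)$ and period $2\pi/\omega^*(s)$, where $\alpha^*$
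and $\omega^*$ are even, $\omega^*(0)=\omega$ and
\[
\alpha^*(s)=\alpha+as^2+o(s^2).
\]
Up to time shifts, the branch contains all small periodic solutions with
parameter near $\alpha$ and minimal period near $2\pi/\omega$. The number $a$ is
the \emph{direction coefficient}, and it may be zero. The scale of $s$ is set by
the choice of a critical eigenvector.

For a nonlinearity $f$, let $f_j$ be the $j$-th derivative of $f(\cdot,\alpha)$
at $0$. For a state $\phi$ and linear maps $H_0,H_2$ into the state space, put
\begin{equation}\label{eq:N}
N(f;\phi,H_0,H_2)=\tfrac12f_3(\phi,\phi,\bar\phi)
+f_2\bigl(H_0f_2(\phi,\bar\phi),\phi\bigr)
+\tfrac12f_2\bigl(H_2f_2(\phi,\phi),\bar\phi\bigr).
\end{equation}
Theorems~\ref{thm:ode} and~\ref{thm:dde} are classical; see
\cite[Chapter X, Theorems 2.1, 2.7, 3.1 and 3.9]{book}. We use the same
conventions as \cite{hopf}.

\begin{theorem}[Hopf bifurcation for ODE]\label{thm:ode}
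Consider $z'=A(\alpha)z+f(z,\alpha)$ in finite dimension, with $A$ and $f$
subject to the conditions imposed on $L$ and $g$ in Hypothesis~\ref{hyp}. Fix
$\alpha$ and $\omega>0$, write $A=A(\alpha)$, and suppose that
\begin{enumerate}
\item $i\omega$ is an algebraically simple eigenvalue of $A$;
\item $\re(\hat q\cdot A'(\alpha)\hat p)\ne0$, where $A\hat p=i\omega\hat p$,
$A^T\hat q=i\omega\hat q$ and $\hat q\cdot\hat p=1$;
\item none of the numbers $ki\omega$, $k=0,2,3,\dots$, is an eigenvalue of $A$.
\end{enumerate}
Then there is a Hopf bifurcation with data $(\alpha,\omega,a)$, where
\begin{equation}\label{eq:aode}
a=-\frac{\re\bigl(\hat q\cdot N(f;\hat p,(-A)^{-1},(2i\omega-A)^{-1})\bigr)}
{\re(\hat q\cdot A'(\alpha)\hat p)}.
\end{equation}
\end{theorem}

The theorem for DDE is expressed through the map $\varepsilon$ given by
$\varepsilon(\lambda)(\theta)=e^{\lambda\theta}$. We set up the notation so that
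$\varepsilon$ can be varied. For a holomorphic map $E$ from an open subset of
$\C$ to $C([-1,0],\C)$, define a $d\times d$ matrix and its determinant by
\[
\Delta_E(\lambda,\alpha)v=\lambda v-L(\alpha)\bigl(E(\lambda)v\bigr),\qquad
\chi_E=\det\Delta_E.
\]

\begin{defn}
Let $\omega>0$, with $0,i\omega,2i\omega$ in the domain of $E$. We call
$(\alpha,\omega)$ a \emph{Hopf pair} for $E$ if
\begin{enumerate}
\item[(H1)] $\chi_E=0$ and $\partial_\lambda\chi_E\ne0$ at $(i\omega,\alpha)$;
\item[(H2)] $\re(\partial_\alpha\chi_E/\partial_\lambda\chi_E)\ne0$ at
$(i\omega,\alpha)$;
\item[(H3)] $\chi_E(0,\alpha)\ne0$ and $\chi_E(2i\omega,\alpha)\ne0$.
\end{enumerate}
\end{defn}

Thus $i\omega$ is a simple root that crosses the imaginary axis transversally.
Assume (H1) and evaluate everything at $(i\omega,\alpha)$. Jacobi's formula
$\partial\chi_E=\tr(\adj\Delta_E\,\partial\Delta_E)$ shows that
$\adj\Delta_E\neq0$, so $\Delta_E$ has rank $d-1$. Let $p$ be a vector of
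Euclidean length $1$ that spans its kernel. Since $\Delta_E\adj\Delta_E=0$, there
is a unique $q\in\C^d$ with
\begin{equation}\label{eq:adj}
\adj\Delta_E=\partial_\lambda\chi_E\;p\,q^T.
\end{equation}
Now $(\adj\Delta_E)\Delta_E=0$ and Jacobi's formula give
\begin{equation}\label{eq:q}
q^T\Delta_E=0,\qquad q\cdot\partial_\lambda\Delta_E\,p=1,\qquad
q\cdot\partial_\alpha\Delta_E\,p=\partial_\alpha\chi_E/\partial_\lambda\chi_E.
\end{equation}
For a Hopf pair we put $H_E(\lambda)=E(\lambda)\Delta_E(\lambda,\alpha)^{-1}$ and
\begin{equation}\label{eq:a}
a(E,\alpha,\omega)=
\frac{\re\bigl(q\cdot N(g;E(i\omega)p,H_E(0),H_E(2i\omega))\bigr)}
{\re\bigl(q\cdot\partial_\alpha\Delta_E(i\omega,\alpha)p\bigr)}.
\end{equation}
Replacing $(p,q)$ by $(\sigma p,q/\sigma)$ multiplies this quotient by
$|\sigma|^2$, so the phase of $p$ is irrelevant. For $d=1$ we may take $p=1$ and
$q=1/\partial_\lambda\Delta_E$. We abbreviate $\Delta_\varepsilon,\chi_\varepsilon$
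to $\Delta_0,\chi_0$.

\begin{theorem}[Hopf bifurcation for DDE]\label{thm:dde}
Suppose that $(\alpha_0,\omega_0)$ is a Hopf pair for $\varepsilon$ and that
$\chi_0(ki\omega_0,\alpha_0)\ne0$ for all integers $k\ge3$. Then \eqref{eq:dde}
has a Hopf bifurcation with data $(\alpha_0,\omega_0,a_{20})$, where
$a_{20}=a(\varepsilon,\alpha_0,\omega_0)$.
\end{theorem}

\section{The pseudospectral ODE}\label{sec:ps}

For each $n\ge1$ choose any nodes $-1\le\theta_n<\dots<\theta_1<\theta_0=0$, and
let $\ell_0,\dots,\ell_n$ be their Lagrange polynomials. For
$z=(y_0,\dots,y_n)\in(\R^d)^{n+1}$ let $Pz=\sum_j\ell_jy_j\in X$ be the
interpolating polynomial.

\begin{defn}
The \emph{pseudospectral approximation} of \eqref{eq:dde} is the system
\[
y_0'=L(\alpha)Pz+g(Pz,\alpha),\qquad
y_j'=\frac{d(Pz)}{d\theta}(\theta_j)\quad(j=1,\dots,n).
\]
With $Bv=(v,0,\dots,0)$, we write it as
\begin{equation}\label{eq:ps}
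z'=A_n(\alpha)z+Bg(Pz,\alpha).
\end{equation}
\end{defn}

\subsection*{The characteristic matrix}

Let $D=(\ell_j'(\theta_i))_{i,j=1}^n$ and $\mathbf 1=(1,\dots,1)^T$. For a scalar
polynomial $\psi$ of degree at most $n$, consider the collocation conditions
\begin{equation}\label{eq:coll}
\psi'(\theta_j)=\lambda\psi(\theta_j),\qquad j=1,\dots,n.
\end{equation}
Since $\sum_j\ell_j\equiv1$, they amount to $(D-\lambda)\zeta=\psi(0)D\mathbf 1$
for the vector $\zeta=(\psi(\theta_j))_{j=1}^n$. So $\lambda$ is an eigenvalue of
$D$ exactly when \eqref{eq:coll} has a nonzero solution with $\psi(0)=0$. For
every other $\lambda$ there is a unique solution with $\psi(0)=1$. We call it
$E_n(\lambda)$; it depends rationally on $\lambda$. We abbreviate
$\Delta_{E_n},\chi_{E_n}$ to $\Delta_n,\chi_n$. This $\Delta_n$ is the
characteristic matrix of \cite{hopf}.

Let $V(\lambda)v=(E_n(\lambda)(\theta_j)v)_{j=0}^n$ for $v\in\C^d$. Then
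$PV(\lambda)v=E_n(\lambda)v$, and \eqref{eq:coll} gives
\begin{equation}\label{eq:intertwine}
(\lambda-A_n(\alpha))V(\lambda)=B\Delta_n(\lambda,\alpha).
\end{equation}
Replace the first block column of the identity matrix by $V(\lambda)$. The
resulting matrix has determinant $1$. Multiplying it on the left by
$\lambda-A_n(\alpha)$ gives, by \eqref{eq:intertwine}, a block triangular matrix
with diagonal blocks $\Delta_n$ and $(\lambda-D)\otimes I_d$. Hence
\begin{equation}\label{eq:det}
\det(\lambda-A_n(\alpha))=\det(\lambda-D)^d\,\chi_n(\lambda,\alpha).
\end{equation}

\subsection*{Hopf bifurcation at fixed $n$}

\begin{theorem}[Hopf bifurcation for the approximation]\label{thm:ps}
Let $\omega>0$ and suppose that $0,i\omega,2i\omega$ are not eigenvalues of $D$.
Then \eqref{eq:ps} satisfies the conditions of Theorem~\ref{thm:ode} at
$(\alpha,\omega)$ if and only if $(\alpha,\omega)$ is a Hopf pair for $E_n$ and
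\begin{equation}\label{eq:nonres}
ki\omega\ \text{ is not an eigenvalue of }A_n(\alpha)\text{ for }k=3,4,\dots
\end{equation}
In that case the direction coefficient for the eigenvector $\hat p=V(i\omega)p$
is $a(E_n,\alpha,\omega)$.
\end{theorem}

\begin{proof}
By \eqref{eq:det}, condition 1 is equivalent to (H1), and condition 3 to (H3)
together with \eqref{eq:nonres}. Assume these. By \eqref{eq:intertwine},
$\hat p=V(i\omega)p$ is an eigenvector. Let $\hat q$ be the left eigenvector with
$\hat q\cdot\hat p=1$. Multiplying \eqref{eq:intertwine} by $\hat q^T$ gives
\[
(\lambda-i\omega)\,\hat q^TV(\lambda)=(B^T\hat q)^T\Delta_n(\lambda,\alpha).
\]
The value at $\lambda=i\omega$ shows that $B^T\hat q$ is a left null vector of
$\Delta_n(i\omega,\alpha)$, hence a multiple of $q$. The derivative there, applied
to $p$, gives $1=B^T\hat q\cdot\partial_\lambda\Delta_n\,p$. So $B^T\hat q=q$ by
\eqref{eq:q}. As $A_n'(\alpha)=BL'(\alpha)P$ and $P\hat p=E_n(i\omega)p$, we get
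\[
\hat q\cdot A_n'(\alpha)\hat p=-q\cdot\partial_\alpha\Delta_n(i\omega,\alpha)p,
\]
and condition 2 is equivalent to (H2). Finally, \eqref{eq:intertwine} gives
$P(\lambda-A_n(\alpha))^{-1}B=H_{E_n}(\lambda)$ for $\lambda=0$ and
$\lambda=2i\omega$. For $f(z,\alpha)=Bg(Pz,\alpha)$, the vector $N$ in
\eqref{eq:aode} is therefore $B$ times the vector $N$ in \eqref{eq:a}, and the
two quotients agree.
\end{proof}

By \eqref{eq:det}, condition \eqref{eq:nonres} follows from the non-resonance
assumption of \cite{hopf}, which asks that $\chi_n(ki\omega,\alpha)$ be defined
and nonzero.

\section{Approximation of the exponential function}

Define the polynomials
\[
w(\theta)=\frac1{n!}\prod_{j=1}^n(\theta-\theta_j),\qquad
u_\lambda=\sum_{k=0}^n\lambda^kw^{(n-k)}.
\]

\begin{lemma}\label{lem:exp}
For any choice of the nodes, the following statements hold.
\begin{enumerate}
\item If $u_\lambda(0)\ne0$, then $\lambda$ is not an eigenvalue of $D$ and
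$E_n(\lambda)=u_\lambda/u_\lambda(0)$.
\item If $|\lambda|\le R$ and $n\ge R^2e^{2R}$, then $u_\lambda(0)\ne0$ and
\begin{equation}\label{eq:error}
\|E_n(\lambda)-\varepsilon(\lambda)\|\le 2e^{2R}\,\frac{R^{n+1}}{n!}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $w^{(n+1)}=0$, the sum telescopes:
\begin{equation}\label{eq:tau}
u_\lambda'-\lambda u_\lambda=-\lambda^{n+1}w.
\end{equation}
So $u_\lambda$ solves \eqref{eq:coll}. Any solution $\psi$ of \eqref{eq:coll}
satisfies $\psi'-\lambda\psi=cw$ for some constant $c$, because the left side has
degree at most $n$ and vanishes at $\theta_1,\dots,\theta_n$. If $\lambda\ne0$,
then $d/d\theta-\lambda$ is injective on polynomials, so
$\psi=-c\lambda^{-n-1}u_\lambda$. If $\lambda=0$, then $c=0$ by comparison of
degrees, so $\psi$ is a multiple of $u_0=1$. Thus the solutions of
\eqref{eq:coll} are the multiples of $u_\lambda$, which proves the first
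statement.

Let $t_j=-\theta_j\in[0,1]$ for $j=1,\dots,n$, and let $m$ be the mean of these
numbers. Let $M_k$ be the mean of $t_{j_1}\cdots t_{j_k}$ over all $k$-tuples of
\emph{distinct} indices, with $M_0=1$ and $M_k=0$ for $k>n$. The coefficient of
$\theta^{n-k}$ in $w$ is $\binom nkM_k/n!$, so $w^{(n-k)}(0)=M_k/k!$ and
\[
u_\lambda(0)=\sum_{k\ge0}M_k\frac{\lambda^k}{k!}.
\]
The mean of the same products over \emph{all} $k$-tuples is $m^k$. The products
lie in $[0,1]$, and the proportion of tuples with a repeated index is at most
$\binom k2/n$. Hence $|M_k-m^k|\le\binom k2/n$ for every $k$, and
\[
|u_\lambda(0)-e^{m\lambda}|\le\sum_{k\ge2}\frac{k(k-1)}{2n}\frac{R^k}{k!}
=\frac{R^2e^R}{2n}\le\frac12e^{-R}.
\]
As $|e^{m\lambda}|\ge e^{-R}$, we obtain $|u_\lambda(0)|\ge\frac12e^{-R}$.
Variation of constants in \eqref{eq:tau} now gives
\[
E_n(\lambda)(\theta)-e^{\lambda\theta}
=-\frac{\lambda^{n+1}}{u_\lambda(0)}\int_0^\theta e^{\lambda(\theta-s)}w(s)\,ds,
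\]
and \eqref{eq:error} follows because $|w|\le1/n!$ on $[-1,0]$.
\end{proof}

\section{Hopf bifurcation as $n$ tends to infinity}

Following \cite{hopf}, we separate two questions.

\begin{question}\label{q1}
Is a Hopf bifurcation of \eqref{eq:dde} the limit of Hopf bifurcations of
\eqref{eq:ps}, and how fast do the data converge?
\end{question}

\begin{question}\label{q2}
When is a limit of Hopf bifurcations of \eqref{eq:ps} a Hopf bifurcation of
\eqref{eq:dde}?
\end{question}

Let $\cE_R$ be the Banach space of bounded holomorphic maps from the disc
$|\lambda|<R$ to $C([-1,0],\C)$, with the supremum norm. By Lemma~\ref{lem:exp},
for $n\ge R^2e^{2R}$ we have
\begin{equation}\label{eq:conv}
E_n\in\cE_R,\qquad \|E_n-\varepsilon\|_{\cE_R}\le2e^{2R}R^{n+1}/n!.
\end{equation}
The evaluation map $(E,\lambda)\mapsto E(\lambda)$ is smooth, since it is linear
in $E$ and Cauchy's estimates bound all its $\lambda$-derivatives locally in terms
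of $\|E\|_{\cE_R}$. Consequently
\begin{equation}\label{eq:smooth}
\Delta_E(\lambda,\alpha)\text{ and }\chi_E(\lambda,\alpha)
\text{ are $C^3$ functions of }(E,\lambda,\alpha).
\end{equation}

\begin{lemma}\label{lem:ift}
Let $(\alpha_0,\omega_0)$ be a Hopf pair for $\varepsilon$ and let $R>2\omega_0$.
There is a neighbourhood $W$ of $(\alpha_0,\omega_0)$ such that, for $E$ near
$\varepsilon$ in $\cE_R$, the equation $\chi_E(i\omega,\alpha)=0$ has exactly one
solution $(\alpha(E),\omega(E))$ in $W$. This solution is a Hopf pair for $E$ and
a $C^1$ function of $E$. The map $E\mapsto a(E,\alpha(E),\omega(E))$ is
continuous, and it is $C^1$ if $g$ is $C^4$.
\end{lemma}

\begin{proof}
Regard $\chi_E(i\omega,\alpha)=0$ as two real equations for $(\alpha,\omega)$.
The columns of the Jacobian matrix are $\partial_\alpha\chi_E$ and
$i\partial_\lambda\chi_E$. At $(\varepsilon,\alpha_0,\omega_0)$ they are linearly
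independent over $\R$, by (H1) and (H2). The implicit function theorem, with the
parameter $E\in\cE_R$, gives $W$ and the $C^1$ solution. The inequalities in
(H1)--(H3) persist by continuity.

Choose $b\in\C^d$ with $(\adj\Delta_0(i\omega_0,\alpha_0))b\ne0$. By
\eqref{eq:adj}, along the solution we may take
\[
p=\frac{(\adj\Delta_E)b}{|(\adj\Delta_E)b|},\qquad
q^T=\frac{\bar p^{\,T}\adj\Delta_E}{\partial_\lambda\chi_E}.
\]
Then \eqref{eq:smooth} shows that every ingredient of \eqref{eq:a} is a $C^1$
function of $E$, with the possible exception of $g_3$. That one is continuous in
$\alpha$, and it is $C^1$ if $g$ is $C^4$.
\end{proof}

We can now answer Question~\ref{q1}.

\begin{theorem}\label{thm:direct}
Let $(\alpha_0,\omega_0)$ be a Hopf pair for $\varepsilon$, as is the case under
the hypotheses of Theorem~\ref{thm:dde}, and let
$a_{20}=a(\varepsilon,\alpha_0,\omega_0)$. There are $n_0$, $C>0$ and a
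neighbourhood $W$ of $(\alpha_0,\omega_0)$, all independent of the nodes, such
that the following holds for $n\ge n_0$.
\begin{enumerate}
\item The equation $\chi_n(i\omega,\alpha)=0$ has exactly one solution
$(\alpha_n,\omega_n)$ in $W$. It is a Hopf pair for $E_n$, and
\[
|\alpha_n-\alpha_0|+|\omega_n-\omega_0|\le\frac1{\sqrt n}\Bigl(\frac Cn\Bigr)^n.
\]
\item The numbers $a_{2n}=a(E_n,\alpha_n,\omega_n)$ converge to $a_{20}$. If $g$
is $C^4$, then
\[
|a_{2n}-a_{20}|\le\frac1{\sqrt n}\Bigl(\frac Cn\Bigr)^n.
\]
\item If \eqref{eq:nonres} holds at $(\alpha_n,\omega_n)$, then \eqref{eq:ps} has
a Hopf bifurcation with data $(\alpha_n,\omega_n,a_{2n})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $R>2\omega_0$. By \eqref{eq:conv}, Lemma~\ref{lem:ift} applies to $E=E_n$ for
large $n$, and its continuity statement gives $a_{2n}\to a_{20}$. A $C^1$ map is
Lipschitz near $\varepsilon$. So \eqref{eq:conv} bounds the first error, and the
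second if $g$ is $C^4$, by $KR^n/n!$ with a constant $K\ge1$. Since
$n!\ge\sqrt n\,(n/e)^n$, we can take $C=eKR$. The last statement follows from
Theorems~\ref{thm:ps} and~\ref{thm:ode}.
\end{proof}

The answer to Question~\ref{q2} is that the nondegeneracy conditions should not
be lost in the limit.

\begin{theorem}\label{thm:converse}
For large $n$, let $(\alpha_n,\omega_n)$ be a Hopf pair for $E_n$, and suppose
that $(\alpha_n,\omega_n)\to(\alpha_0,\omega_0)$ with $\omega_0\ne0$. Suppose that
each of the following sequences is bounded away from zero for large $n$:
\begin{enumerate}
\item $\partial_\lambda\chi_n(i\omega_n,\alpha_n)$;
\item $\re(\partial_\alpha\chi_n/\partial_\lambda\chi_n)(i\omega_n,\alpha_n)$;
\item $\chi_n(ki\omega_n,\alpha_n)$, for each fixed $k=0,2,3,\dots$
\end{enumerate}
Then the hypotheses of Theorem~\ref{thm:dde} hold at $(\alpha_0,\omega_0)$, and
$a(E_n,\alpha_n,\omega_n)\to a_{20}$.
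\end{theorem}

\begin{proof}
Apply \eqref{eq:conv} and \eqref{eq:smooth} with $R>(k+2)\omega_0$. They show that
$\chi_0(i\omega_0,\alpha_0)=0$ and that the three sequences converge to the
corresponding expressions in $\chi_0$ at $(\alpha_0,\omega_0)$. These limits are
nonzero, which gives the hypotheses of Theorem~\ref{thm:dde}. By uniqueness, the
pairs $(\alpha_n,\omega_n)$ are eventually those of Theorem~\ref{thm:direct}, so
the direction coefficients converge to $a_{20}$.
\end{proof}

\section{Two remarks on systems}\label{sec:systems}

The proof is complete for every $d$. Two points need comment when it is compared
with \cite[Section 7]{hopf}.

First, direction coefficients can be compared only after the length of $p$ has
been fixed, and we chose $|p|=1$. A linear normalisation $v\cdot p=1$, if possible
at the limit, serves equally well. It divides \eqref{eq:a} by $|v\cdot p|^2$,
evaluated at our unit vector, and this factor is a $C^1$ function of $E$.

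Second, the sequence in condition 2 of Theorem~\ref{thm:converse} equals
$\re(q\cdot\partial_\alpha\Delta_n\,p)$ by \eqref{eq:q}, as in
\cite[Proposition 7.4]{hopf}. Condition 1, however, is printed there with
$\det\partial_\lambda\Delta_n$ in place of $\partial_\lambda\det\Delta_n$. The two
coincide for $d=1$. For systems the printed condition does not suffice. Take
\[
x_1'=\alpha x_1-\tfrac\pi2x_2,\qquad x_2'=\tfrac\pi2x_1+\alpha x_2,\qquad
x_3'(t)=-\tfrac\pi2x_3(t-1),
\]
with nodes that are algebraic numbers, such as the Chebyshev zeros. Then
\[
\chi_n(\lambda,\alpha)=\Bigl((\lambda-\alpha)^2+\frac{\pi^2}4\Bigr)
\Bigl(\lambda+\frac\pi2\,\frac{u_\lambda(-1)}{u_\lambda(0)}\Bigr).
\]
For an integer $k\ge0$, both $u_\lambda(0)$ and $ki\,u_\lambda(0)+u_\lambda(-1)$
are polynomials in $\lambda$ with algebraic coefficients and nonzero constant
term. Since $\pi$ is transcendental, neither vanishes at $\lambda=ki\pi/2$. So the
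second factor of $\chi_n$ is defined and nonzero at all these points. By
Theorem~\ref{thm:ps}, every approximation has a Hopf bifurcation with data
$(0,\pi/2,0)$. The sequence in condition 2 is constant and equal to $-1$.
Condition 3 holds because
\[
\chi_0(ki\pi/2,0)=(\pi/2)^3(1-k^2)\bigl(ki+(-i)^k\bigr)\ne0\qquad(k\ne1).
\]
Moreover $\det\partial_\lambda\Delta_n(i\pi/2,0)\to1+i\pi/2\ne0$. Yet $i\pi/2$ is a
double root of $\chi_0(\cdot,0)$, so the hypotheses of Theorem~\ref{thm:dde} fail.

\section{Outlook}

As in \cite{hopf}, the absence of resonances of high order in the approximating
ODE is an assumption, namely \eqref{eq:nonres}. It is needed only to invoke
Theorem~\ref{thm:ode}, and not for the convergence of the data. To remove it one
would have to control $E_n$ along the whole imaginary axis, whereas
Lemma~\ref{lem:exp} concerns bounded sets. We expect that the choice of nodes does
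matter for that question, as it does for the conditioning of numerical
computations.

The bound \eqref{eq:conv} makes no reference to the type of bifurcation. It seems
reasonable to hope that other local bifurcations of equilibria can be handled in
the same way, once their defining equations and normal form coefficients have
been written as functions of $E$.

\begin{thebibliography}{99}

\bibitem{bsw}
L.~Baratchart, E.~B. Saff, and F.~Wielonsky.
Rational interpolation of the exponential function.
\emph{Canad. J. Math.}, 47:1121--1147, 1995.

\bibitem{nonlinearps}
D.~Breda, O.~Diekmann, M.~Gyllenberg, F.~Scarabel, and R.~Vermiglio.
Pseudospectral discretization of nonlinear delay equations: new prospects for
numerical bifurcation analysis.
\emph{SIAM J. Appl. Dyn. Syst.}, 15:1--23, 2016.

\bibitem{bmv}
D.~Breda, S.~Maset, and R.~Vermiglio.
Pseudospectral differencing methods for characteristic roots of delay
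differential equations.
\emph{SIAM J. Sci. Comput.}, 27:482--495, 2005.

\bibitem{burns}
K.~J. Burns, I.~Fontana, D.~Lecoanet, and G.~M. Vasil.
Characterization of the tau spectrum for eigenvalue problems.
arXiv:2610.40307, 2026.

\bibitem{book}
O.~Diekmann, S.~A. van Gils, S.~M. Verduyn Lunel, and H.-O. Walther.
\emph{Delay Equations: Functional-, Complex-, and Nonlinear Analysis}.
Springer, 1995.

\bibitem{freedman}
D.~Freedman.
A remark on the difference between sampling with and without replacement.
\emph{J. Amer. Statist. Assoc.}, 72:681, 1977.

\bibitem{kepley}
S.~Kepley and B.~A.~J. de Wolff.
Validated error bounds for pseudospectral approximation of delay differential
equations: unstable manifolds.
arXiv:2405.07727, 2024.

\bibitem{lanczos}
C.~Lanczos.
Trigonometric interpolation of empirical and analytical functions.
\emph{J. Math. and Phys.}, 17:123--199, 1938.

\bibitem{norsett}
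S.~P. N{\o}rsett.
$C$-polynomials for rational approximation to the exponential function.
\emph{Numer. Math.}, 25:39--56, 1975.

\bibitem{provoost}
E.~Provoost and W.~Michiels.
The Lanczos tau framework for time-delay systems: Pad\'e approximation and
collocation revisited.
arXiv:2403.03895, 2024.

\bibitem{hopf}
B.~A.~J. de Wolff, F.~Scarabel, S.~M. Verduyn Lunel, and O.~Diekmann.
Pseudospectral approximation of Hopf bifurcation for delay differential
equations.
\emph{SIAM J. Appl. Dyn. Syst.}, 20:333--370, 2021.
Numbering and wording refer to arXiv:2006.13810.

\end{thebibliography}

\end{document}
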